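# A short proof that $d-1$ independent tiles have a periodic joint co-tile

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tan and Zhang proved that if $d-1$ independent tiles in $\mathbb Z^d$ have a joint co-tile, then they have a periodic one. The case $d=2$ is Bhattacharya's theorem. We give a short, self-contained proof that uses no polynomials modulo 1, equidistribution or invariant measures. Its main step is a linear-algebra lemma about the lines on which a co-tile is constant. The same lemma shows that every joint co-tile of $d-1$ independent tiles is piecewise $(d-1)$-periodic.

## 1. Introduction

Throughout, $d\ge2$. A *tile* is a nonempty finite subset of $\mathbb Z^d$. A set $A\subset\mathbb Z^d$, with indicator $a=\mathbf 1_A$, is a *joint co-tile* of the tiles $F_1,\dots,F_k$ if
$$\sum_{f\in F_j}a(x-f)=1\qquad(x\in\mathbb Z^d,\ 1\le j\le k).$$
The tiles are *independent* if each contains $0$ and every choice of vectors $f_j\in F_j\setminus\{0\}$, $1\le j\le k$, is linearly independent.

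A function or set is *periodic* if it is invariant under a finite-index subgroup of $\mathbb Z^d$. It is *$(d-1)$-periodic* if it is invariant under some subgroup of rank $d-1$. In particular, periodic functions are $(d-1)$-periodic.

**Theorem 1** (Tan–Zhang [8, Theorem 1.2]). *If $d-1$ independent tiles in $\mathbb Z^d$ have a joint co-tile, then they have a periodic joint co-tile.*

### Previous work

Bhattacharya [1] proved the case $d=2$ by ergodic theory. Greenfeld and Tao [2] gave a second, quantitative proof, and showed that every planar co-tile is a finite disjoint union of 1-periodic sets. They later showed that a single tile in high dimension can have co-tiles but no periodic one [3].

Meyerovitch, Sanadhya and Solomon [6] introduced independent tiles and proved Theorem 1 under an extra hypothesis, which they call property $(\star)$. Tan and Zhang [8] removed that hypothesis by extending a normal-form method of Greenfeld and Tao [4]. Theirs is the only previous proof of Theorem 1 that we know.

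The proofs in [2, 6, 8] all write $a$ as a sum of bounded $(d-1)$-periodic functions. They then show that the summands are polynomials modulo 1 on cosets of a lattice, and apply Weyl's equidistribution theorem. The proof in [8] also needs:

- a generic point for an invariant measure;
- a second-moment classification of "exceptional" configurations;
- a graph-colouring argument to remove those configurations;
- the passage from piecewise periodic to periodic co-tiles in [6, Theorem 1.3].

### What is new

We keep the initial decomposition, whose short known proof is reproduced in Section 2. Everything after it is replaced by one lemma (Section 3) and a direct construction of the periodic co-tile (Section 4). No result on tilings is used without proof. To our knowledge the argument is new even for $d=2$.

The argument proves the following statement. It strengthens the general replacement theorem [8, Theorem 1.4], which requires bounded summands.

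**Theorem 2.** *Let $A$ be a joint co-tile of arbitrary tiles $F_1,\dots,F_k$. If $\mathbf 1_A$ is a finite sum of real $(d-1)$-periodic functions, bounded or not, then the tiles have a periodic joint co-tile.*

Section 5, which is not needed for Theorems 1 and 2, proves a structure theorem for all joint co-tiles. It was known for $d=2$ [2] and under property $(\star)$ [6, Theorem 1.6], and it is not asserted in [8].

**Theorem 3.** *Every joint co-tile of $d-1$ independent tiles in $\mathbb Z^d$ is a finite disjoint union of $(d-1)$-periodic sets.*

We do not recover the quantitative planar bounds of [2] or the normal form of [8].

## 2. Two standard lemmas

Let $A$ be a joint co-tile of $F_1,\dots,F_k$, and let $a=\mathbf 1_A$. Put $\sigma=\max(2,|F_1|,\dots,|F_k|)$ and $q=\sigma!$.

The first lemma is the dilation lemma. It goes back to Tijdeman [9] and Szegedy [7]; see also [1, Proposition 3.1] and [2, Lemma 3.1].

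**Lemma 4.** *For every positive integer $r$ coprime to $q$,*
$$\sum_{f\in F_j}a(x-rf)=1\qquad(x\in\mathbb Z^d,\ 1\le j\le k).\tag{1}$$

*Proof.* It suffices to pass from $r$ to $pr$, where $p>\sigma$ is prime. Write $T^vu(x)=u(x-v)$ and $S=\sum_{f\in F_j}T^{rf}$. From $Sa=1$ we get $S^pa=|F_j|^{p-1}\equiv1\pmod p$. Also $S^p\equiv\sum_{f\in F_j}T^{prf}\pmod p$. So $\sum_{f\in F_j}a(x-prf)$ is congruent to $1$ modulo $p$. It lies between $0$ and $\sigma<p$, so it equals $1$. ∎

Let $D$ be the set of differences $f-f'$, where $f,f'$ are distinct points of the same tile. Then $D=-D$. Lemma 4 supplies many lines that miss $A$:
$$x\in A,\ v\in D\quad\Longrightarrow\quad (x+v+\mathbb Zqv)\cap A=\varnothing.\tag{2}$$
Indeed, for $n\in\mathbb Z$ we can write $(1+nq)v=r(f-f')$, with $r=|1+nq|$ and $f\ne f'$ in the same tile. Equation (1) at the point $x+rf$ contains the two terms $a(x)$ and $a(x+r(f-f'))$. The first is $1$, so the second is $0$.

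The second lemma comes from [6, Theorem 1.1], which iterates the averaging argument of [2, Theorem 1.7].

**Lemma 5.** *If $k=d-1$ and the tiles are independent, then $a$ is a finite sum of bounded real $(d-1)$-periodic functions.*

*Proof.* Let $\mathcal U$ be the set of functions $u:\mathbb Z^d\to[0,1]$ that satisfy all the equations (1) in place of $a$. It contains $a$, and it is convex, translation invariant and closed under pointwise limits.

Fix $u\in\mathcal U$ and $j$. By a diagonal argument, the limits
$$u_f(x)=\lim_{M}\frac1M\sum_{n=0}^{M-1}u\bigl(x-(1+nq)f\bigr)\qquad(f\in F_j\setminus\{0\},\ x\in\mathbb Z^d)$$
all exist along some sequence $M\to\infty$. Each $u_f$ lies in $\mathcal U$ and keeps every period of $u$. It also has the period $qf$, since a shift by $qf$ changes the average by at most $1/M$. Averaging (1) over $r=1+nq$ gives
$$u=1-\sum_{f\in F_j\setminus\{0\}}u_f .$$

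Apply this to $a$ with $j=1$, then to each resulting $u_f$ with $j=2$, and so on up to $j=d-1$. This writes $a$ as a constant plus a signed sum of functions in $\mathcal U$. Each of them has periods $qf_1,\dots,qf_{d-1}$ for some $f_j\in F_j\setminus\{0\}$, and these vectors are linearly independent. ∎

Theorem 1 therefore follows from Theorem 2.

## 3. Constant lines

Call a subset of $\mathbb Z^d$ *thin* if it is covered by finitely many affine hyperplanes of $\mathbb Q^d$. Translates and finite unions of thin sets are thin. A coset $c+m\mathbb Z^d$ with $m\ge1$ is not thin, because a hyperplane contains only finitely many of the points $c+m(n,n^2,\dots,n^d)$, $n\in\mathbb Z$.

The next lemma has the same form as the Skolem–Mahler–Lech theorem on zeros of linear recurrences [5]. Here the characteristic roots are powers of an indeterminate, so a comparison of degrees suffices.

**Lemma 6.** *Let $a:\mathbb Z^d\to\{0,1\}$ be a finite sum of real $(d-1)$-periodic functions. There is an integer $N\ge1$ such that, for every nonzero $w\in N\mathbb Z^d$, the set*
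$$E(w)=\{x\in\mathbb Z^d:\ a\text{ is constant on }x+\mathbb Zw\}$$
*is the union of a periodic set and a thin set.*

*Proof.* Choose a rank-$(d-1)$ group of periods for each summand, and merge summands whose groups span the same hyperplane. This gives $a=\sum_i g_i$, distinct linear hyperplanes $W_i\subset\mathbb Q^d$, and an integer $N\ge1$ such that $g_i$ is invariant under $W_i\cap N\mathbb Z^d$.

Fix a nonzero $w\in N\mathbb Z^d$. If $w\in W_i$, then $w$ is a period of $g_i$. Number the remaining hyperplanes $W_1,\dots,W_\nu$. We may assume $\nu\ge1$, since otherwise $E(w)=\mathbb Z^d$. For $i\le\nu$, let $\ell_i$ be the rational linear form with kernel $W_i$ and $\ell_i(w)=1$. These forms are distinct. The group
$$\Lambda=\{y\in N\mathbb Z^d:\ \ell_1(y),\dots,\ell_\nu(y)\in\mathbb Z\}$$
has finite index in $\mathbb Z^d$ and contains $w$. So it suffices to fix $c\in\mathbb Z^d$ and show that
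$$Z=\{y\in\Lambda:\ c+y\in E(w)\}$$
is thin or periodic.

For $y\in\Lambda$ and $i\le\nu$, the vector $y-\ell_i(y)w$ lies in $W_i\cap N\mathbb Z^d$, so it is a period of $g_i$. Put $s_i(n)=g_i(c+(n+1)w)-g_i(c+nw)$ for $n\in\mathbb Z$. Then
$$\delta(y):=a(c+y+w)-a(c+y)=\sum_{i=1}^\nu s_i(\ell_i(y))\qquad(y\in\Lambda).\tag{3}$$

Let the ring $\mathbb Q[t,t^{-1}]$ act on real two-sided sequences by $(ts)(n)=s(n+1)$. A point $y\in\Lambda$ lies in $Z$ exactly when $\delta(y+nw)=0$ for all $n\in\mathbb Z$. By (3), this says
$$\sum_{i=1}^\nu t^{\ell_i(y)}s_i=0.\tag{4}$$
Consider the coefficient vectors $(t^{\ell_1(y)},\dots,t^{\ell_\nu(y)})$, for $y\in Z$, over the field $\mathbb Q(t)$.

*Case 1: they do not span $\mathbb Q(t)^\nu$.* Then there are polynomials $p_1,\dots,p_\nu\in\mathbb Q[t]$, not all zero, such that $\sum_i p_i(t)\,t^{\ell_i(y)}=0$ for every $y\in Z$. The highest power of $t$ must cancel. So each $y\in Z$ satisfies
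$$\ell_i(y)+\deg p_i=\ell_j(y)+\deg p_j$$
for some $i\ne j$ with $p_i,p_j\ne0$. Since $\ell_i\ne\ell_j$, these equations define finitely many hyperplanes. Hence $Z$ is thin.

*Case 2: they span $\mathbb Q(t)^\nu$.* Then some $\nu$ of the equations (4) form a square system with nonzero determinant $P\in\mathbb Q[t,t^{-1}]$. Multiplying by the adjugate matrix gives $Ps_i=0$ for all $i$. The solutions of the linear recurrence $Ps=0$ form a finite-dimensional shift-invariant space $K$. By (3), every $\Lambda$-translate of $\delta$ lies in the finite-dimensional space
$$\Bigl\{\,y\mapsto\sum_{i=1}^\nu s_i'(\ell_i(y))\ :\ s_1',\dots,s_\nu'\in K\Bigr\}.$$
The members of a finite-dimensional space of functions are determined by their values on a fixed finite set. Since $\delta$ takes values in $\{-1,0,1\}$, it has only finitely many $\Lambda$-translates. So $\delta$, and hence $Z$, is invariant under a finite-index subgroup of $\Lambda$. ∎

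## 4. Proof of Theorem 2

Take $N$ from Lemma 6. Replacing it by a multiple, we may assume $q\mid N$. For $v\in D$ write $E_v=E(Nv)$. Choose a positive multiple $m$ of $N$ such that every $E_v$ is the union of an $m\mathbb Z^d$-invariant set and a thin set.

Call the cosets of $m\mathbb Z^d$ *cells*. For each cell $C$ and each $v\in D$, either $C\subset E_v$ or $C\cap E_v$ is thin. Define the *type* of $C$ by
$$\tau(C)=\{v\in D:\ C\subset E_v\}.$$
Call $C$ *live* if $A\cap C$ is not thin.

**Step 1: neighbouring live cells have the same type.** We claim that
$$v\in D\ \text{ and }\ C,\ C+v\text{ both live}\quad\Longrightarrow\quad v\in\tau(C)=\tau(C+v).\tag{5}$$

Let $e\in\tau(C)\cup\{v\}$ and $x\in A\cap C$. Then the line $x+v+\mathbb ZNe$ misses $A$. For $e=v$ this follows from (2). For $e\in\tau(C)$ it holds because $x+\mathbb ZNe\subset A$, while $A+v$ misses $A$ by (2).

So $E_e$ contains $(A\cap C)+v$, a non-thin subset of the cell $C+v$. Therefore $C+v\subset E_e$. This shows $\tau(C)\cup\{v\}\subset\tau(C+v)$. The same argument for $C+v$ and $-v$ gives $\tau(C+v)\subset\tau(C)$, which proves (5).

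**Step 2: empty the other cells.** The points of $A$ outside the live cells are covered by finitely many hyperplanes. Choose $z\in m\mathbb Z^d$ parallel to none of them. For each $x$, the point $x+nz$ avoids these hyperplanes for all large $n$. Let $b$ be a pointwise limit of a subsequence of the functions $x\mapsto a(x+nz)$, as $n\to\infty$. Translation by $z$ preserves each cell, so:

1. $b$ is the indicator of a joint co-tile;
2. $b$ vanishes outside the live cells;
3. $b(x+mv)=b(x)$ whenever $x$ lies in a cell $C$ and $v\in\tau(C)$.

**Step 3: repeat periodically.** For each type $\tau$, choose a basis $\beta_1,\dots,\beta_d$ of $\mathbb Z^d$ whose first $h$ vectors form a basis of $\mathbb Z^d\cap\operatorname{span}_{\mathbb Q}\tau$. Here $0\le h\le d$. Let $\rho_\tau:\mathbb Z^d\to\mathbb Z^d$ keep the first $h$ coordinates in this basis and reduce the others modulo $m$ to $\{0,\dots,m-1\}$. Then $\rho_\tau$ maps each cell into itself, and
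$$\rho_\tau(x+v)=\rho_\tau(x)+v\qquad(v\in\tau).\tag{6}$$
Define $a':\mathbb Z^d\to\{0,1\}$ by
$$a'(x)=b\bigl(\rho_{\tau(C)}(x)\bigr)\qquad\text{for $x$ in the cell $C$}.$$

*The function $a'$ is periodic.* On a cell of type $\tau$, it is invariant under $mv$ for every $v\in\tau$, by (6) and property 3. It is also invariant there under $m\beta_{h+1},\dots,m\beta_d$. These vectors span $\mathbb Q^d$, so they generate a finite-index subgroup. The intersection of these subgroups over the finitely many cells has finite index and preserves $a'$.

*The function $a'$ satisfies the tiling equations.* Fix a tile $F_j$ and a point $x$. Let $F'$ be the set of $f\in F_j$ for which $x-f$ lies in a live cell. It is nonempty by properties 1 and 2.

By (5), the cells of the points $x-f$, $f\in F'$, all have the same type $\tau$, and $\tau$ contains every nonzero difference of these points. By (6), $\rho_\tau$ therefore moves all these points by one and the same vector $\gamma\in m\mathbb Z^d$. Both $a'$ and $b$ vanish outside the live cells, so
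$$\sum_{f\in F_j}a'(x-f)=\sum_{f\in F'}b(x+\gamma-f)=\sum_{f\in F_j}b(x+\gamma-f)=1 .$$

Thus $a'$ is the indicator of a periodic joint co-tile. This proves Theorem 2, and with Lemma 5 it proves Theorem 1. ∎

## 5. Proof of Theorem 3

Let $A$ be a joint co-tile of independent tiles $F_1,\dots,F_{d-1}$. By Lemma 5, we can define cells and types as in Section 4. Fix a cell $C$ and put $B=C\setminus A$. It suffices to split $A\cap C$ into finitely many $(d-1)$-periodic sets.

**Suppose $B$ is not thin.** For each $j$, the tiling equation and (2) give
$$B\subset\bigcup_{f\in F_j\setminus\{0\}}(A+f)\subset\bigcup_{f\in F_j\setminus\{0\}}E_f .$$
So $\tau(C)$ contains some $f_j\in F_j\setminus\{0\}$. Then $A\cap C$ has the linearly independent periods $mf_1,\dots,mf_{d-1}$.

**Suppose $B$ is thin.** Put $u=\mathbf 1_B=\mathbf 1_C\,(1-a)$. By Lemma 5 we can write $u=\sum_ig_i$, where each $g_i$ is bounded and invariant under a subgroup $H_i$ of rank $d-1$. After merging summands, the $H_i$ span distinct hyperplanes. Hence $H_i+H_j$ has finite index for $i\ne j$.

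Let $u_i(x)$ be the limit of the averages of $u(x+y)$ as $y$ ranges over growing boxes in $H_i$. Take the limit along a subsequence for which the corresponding averages of every $g_j$ converge at every point. The limiting average of $g_i$ is $g_i$. For $j\ne i$, that of $g_j$ is invariant under $H_i+H_j$. So $u_i$ is nonnegative and $H_i$-invariant, and $u_i-g_i$ is periodic. It follows that $u-\sum_iu_i$ is periodic.

A hyperplane not containing $x$ meets $x+H_i$ in a set of relative density zero. Hence $u$ and all the $u_i$ vanish outside the finitely many hyperplanes covering $B$. A periodic function with thin support is zero, so
$$u=\sum_iu_i .$$

If $u_i(x)>0$, then $u\ge u_i>0$ on $x+H_i$. Thus $u=1$ there, and $u_i(x)=1$. So the $u_i$ are the indicators of disjoint $H_i$-invariant sets $B_i$ whose union is $B$.

For $i\ne j$, the sets $B_i$ and $B_j$ cannot meet the same coset of $H_i+H_j$, since they would then intersect. Partition $C$ into cosets of the finite-index subgroup
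$$L=m\mathbb Z^d\cap\bigcap_{i\ne j}(H_i+H_j).$$
Each such coset $C'$ meets at most one $B_i$. So $A\cap C'$ is either $C'$, which is periodic, or $C'\setminus B_i$, which is invariant under the rank-$(d-1)$ subgroup $H_i\cap L$. ∎
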